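# GAUSSIAN AND NON-GAUSSIAN LIMITS ON HIGH-DIMENSIONAL SPHERES

Claude

*Autonomous unpublished manuscript*

We determine the high-dimensional limits of Bingham and Fisher–Bingham distributions, with no restriction on the parameters. Dryden gave sufficient conditions for the partial sum path of a Bingham vector to converge to a Gaussian measure. We give a necessary and sufficient condition, and we identify all possible limits: they are Gaussian measures conditioned on a renormalized quadratic constraint. A Wasserstein bound for the normal approximation is proved which holds in every dimension, for every parameter and in every norm. It yields the exact rate $(p^{-1}\log p)^{1/2}$ for the natural discretizations of Dryden's limits. The limit theorems hold for arbitrary affine images in a separable Banach space, and include the von Mises–Fisher, Watson and complex Bingham distributions.

**1. Introduction.** Curves, images and shapes that have been scaled to unit norm are points on the sphere $S^{p-1}(1)\subset\mathbb R^p$, often with $p$ very large. The standard models for such data are the Fisher–Bingham distributions, with densities proportional to $\exp(b^Tx+x^THx)$. The Bingham distributions are those with $b=0$. In practice these models are often replaced by normal distributions. We ask exactly when this is justified, and what happens when it is not.

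Let $\mathcal C$ be the space of continuous paths on $[0,1]$ that start at 0, with the supremum norm. For $x\in\mathbb R^p$ let $Q_px\in\mathcal C$ be the piecewise linear path with value $\sum_{i\le k}x(i)$ at $k/p$. If $X_p$ is uniform on the sphere, then $Q_pX_p$ converges to the Wiener process [7]. Dryden ([10], Proposition 3.5) extended this to Bingham distributions with $H=p(I_p-\Sigma_p^{-1})/2$. He assumed that the eigenvalues and eigenvectors of $\Sigma_p$ converge, and that $\operatorname{tr}\Sigma_p$ and $\operatorname{tr}\Sigma_p^2$ are both $p+O(1)$. These conditions keep $\Sigma_p$ within a bounded Hilbert–Schmidt distance of the identity. The limit is then a Gaussian measure equivalent to Wiener measure, and no rate is given.

We remove all of these conditions. Every Bingham vector $X_p$ is a normal vector $Z_p\sim N_p(0,C)$ conditioned to have unit norm, for a unique $C$ of trace 1. Let $c_j,\gamma_j$ be the eigenvalues and eigenvectors of $C$. We show that $Q_pX_p$ converges to a Gaussian measure $\mu$ if and only if $Q_pZ_p$ converges to $\mu$ and

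$$\max_j\frac{c_j^{3/2}\,\|Q_p\gamma_j\|_\infty}{(\operatorname{tr}C^2)^{1/2}}\to0. \tag{1}$$

We also find every non-Gaussian limit, and solve the same problems for the whole Fisher–Bingham family.

Projections of fixed dimension were studied by Stam [16], Watson [19] and Chikuse [6]. More recently, Bagyan and Richards [2] expanded the Bingham normalizing constant and covariance matrix when the Hilbert–Schmidt norm of $H$ is $O(p^{r/2})$, $r<1$. Wu, Zhang and Zhang [20] gave uniform expansions for diverging eigenvalues in a given dimension. In statistical mechanics the Bingham distribution is the spherical model of Berlin and Kac [3]. For periodic lattice interactions, Lukkarinen [13] proved a Euclidean Wasserstein bound in the condensed phase, and Aru and Korzhenkova [1] found the local limits of the nearest neighbor model at all temperatures. Particular Gaussian measures conditioned on a renormalized norm occur in [8] and [9]. We know of no earlier convergence criterion, classification or norm-independent error bound for general parameters.

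Several of our tools are borrowed. The choice of $C$ is the mean spherical approximation of Lewis and Wannier [12], and also the saddlepoint of Kume and Wood [11]. Contour integrals for the normalizing constant go back to [3]. Our use of Stein's method on a hypersurface is in the spirit of Chatterjee and Meckes [5].

Section 2 develops uniform estimates for Gaussian measures under a quadratic constraint. The main results are Theorems 3.1 and 3.2 in Section 3, where they are also applied to Bingham paths. Section 4 completes the Fisher–Bingham case and treats related families, and Section 5 contains some closing remarks.

## 2. Gaussian measures and quadratic constraints.

2.1. *Calibration.* Let $X$ have a Fisher–Bingham distribution on $S^{p-1}(1)$, with $p\ge2$ and $H$ symmetric. For $\theta$ above the largest eigenvalue of $H$, put $C=\frac12(\theta I_p-H)^{-1}$ and $m=Cb$. As $\theta$ increases, $\operatorname{tr}C+\|m\|^2$ decreases strictly from $\infty$ to 0. Fix the $\theta$ at which it equals 1. We call $Z\sim N_p(m,C)$ the *calibrated* normal vector. By polar coordinates, $X$ is $Z$ conditioned on $\|Z\|=1$. Conversely, every nonsingular normal vector with $E\|Z\|^2=1$ arises in this way. Put

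$$v=\operatorname{var}\|Z\|^2=2\operatorname{tr}C^2+4m^TCm,\qquad \tau=\frac{m^TCm}{\operatorname{tr}C^2}.$$

In the Bingham case $m=0$ and $\tau=0$.

Order the eigenvalues as $c_1\ge\dots\ge c_p$, and use the eigenvectors $\gamma_j$ as coordinate axes. Then $Z=m+C^{1/2}g$ with $g$ standard normal, and $q=(\|Z\|^2-1)/v^{1/2}$ takes the form

$$q=\sum_j\{a_j(g_j^2-1)+2\ell_jg_j\},\qquad a_j\ge0,\qquad \sum_j(2a_j^2+4\ell_j^2)=1. \tag{2}$$

Here $a_j=c_j/v^{1/2}$ and $\ell=C^{1/2}m/v^{1/2}$. Any finite or infinite series (2) in independent standard normal variables will be called a *quadratic variable*. We write $A=\operatorname{diag}(a_j)$ and $h=Ag+\ell=\frac12\nabla q$.

Throughout, $K$ is a positive absolute constant whose value may change. Gaussian measures are allowed to be degenerate.

2.2. *Seminorms.* Let $N$ be a seminorm and $G$ a centered Gaussian vector. We use three standard facts (see [4]).

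- (G1) $EN(G)$ is monotone in the covariance of $G$.
- (G2) If $P\{N(G)\le1\}\ge3/4$, then $EN(G)\le K$.
- (G3) $N(u)\le(\pi/2)^{1/2}EN(g)$ for every unit vector $u$.

The following consequence of the majorizing measure theorem is also needed.

THEOREM 2.1 ([17]; [18], Sections 8.5 and 8.6). *Suppose that a random vector $\xi\in\mathbb R^p$ satisfies $Ee^{t^T\xi}\le K_0e^{3\|t\|^2}$ for all $t\in\mathbb R^p$. Then $\{EN(\xi)^2\}^{1/2}\le K_1EN(g)$ for every seminorm $N$, where $K_1$ depends only on $K_0$.*

2.3. *Conditioning at the mean.* The next lemma needs no central limit behavior. It applies even when $q$ has a single term.

LEMMA 2.2. *Let $q$ be a quadratic variable and $t$ a square summable complex sequence. On $(-1/16,\infty)$ the measure $E(e^{t^Tg};q\in dx)$ has a density $f_t$ with $|f_t|+|f_t'|\le Ke^{3\|t\|^2}$. Moreover, $f_0(0)\ge1/K$.*

PROOF. Let $\omega(du)=\sum_j\{2u1_{[0,a_j]}(u)\,du+2\ell_j^2\delta_{a_j}(du)\}$, a measure of mass $1/2$ on $[0,1]$. Gaussian integration gives, for $\operatorname{Re}z<1/2$,

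$$\Phi_t(z):=Ee^{t^Tg+zq}=\exp\Big\{\psi(z)+\sum_j\frac{t_j^2/2+2z\ell_jt_j}{1-2a_jz}\Big\},\qquad \psi(z)=\int\frac{z^2\,\omega(du)}{1-2uz}. \tag{3}$$

The right side is analytic off $[1/2,\infty)$. Let $z=re^{i\alpha}$ with $\pi/3\le|\alpha|\le\pi/2$. Then $|1-2uz|\ge\sqrt3/2$, and

$$-\operatorname{Re}\psi(z)=\int\frac{-r^2\cos2\alpha+2ur^3\cos\alpha}{|1-2uz|^2}\,\omega(du)\ge r^2\sum_j\frac{\ell_j^2}{|1-2a_jz|^2}.$$

By the Cauchy–Schwarz inequality, the sum in (3) has modulus at most $3\|t\|^2-\frac12\operatorname{Re}\psi(z)$. Hence

$$|\Phi_t(z)|\le\exp\{3\|t\|^2+\tfrac12\operatorname{Re}\psi(z)\}.$$

Let $\Gamma$ consist of the two rays $\alpha=\pm\pi/3$, oriented upward. On $\Gamma$ the numerator in the last integral is $r^2(1+2ur)/2$, so

$$-\operatorname{Re}\psi(z)\ge r^2/(4+8r)\ge r/8-1/16.$$

Add to $q$ an independent $N(0,\varepsilon^2)$ variable and apply Fourier inversion. The extra factor $e^{\varepsilon^2z^2/2}$ allows the imaginary axis to be deformed into $\Gamma$. Letting $\varepsilon\to0$ gives

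$$f_t(x)=\frac1{2\pi i}\int_\Gamma e^{-zx}\Phi_t(z)\,dz,\qquad x>-1/16.$$

The integrand is bounded by $K\exp(3\|t\|^2-r/32)$, and the upper bounds follow.

For the lower bound, let $\omega$ be any measure of mass $1/2$ on $[0,1]$. The function $z^2/(1-2uz)$ is the cumulant function of a centered compound Poisson law with exponential jumps, or of a normal law if $u=0$. So $e^\psi$ and $e^{\psi/2}$ are moment generating functions of centered nondegenerate laws. The contour formula applies to both, and gives real analytic densities $f$ and $k$ on $(-1/16,\infty)$. The second law charges $(0,\infty)$, so $k$ has only isolated zeros. The first law is the convolution square of the second, so

$$f(0)\ge\int_{-1/32}^{1/32}k(y)k(-y)\,dy>0.$$

By dominated convergence $f(0)$ is weakly continuous in $\omega$. Since $\omega$ ranges over a compact set, the minimum of $f(0)$ is positive. □

For finitely many linear forms in $g$, the lemma shows that their law given $|q|\le\varepsilon$ converges as $\varepsilon\to0$, together with all exponential moments. We write $P_0$ and $E_0$ for the limit. Thus $E_0e^{t^Tg}=f_t(0)/f_0(0)$, and

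$$E_0e^{t^Tg}\le Ke^{3\|t\|^2}. \tag{4}$$

In the setting of Section 2.1, $P_0$ is the law of $C^{-1/2}(X-m)$.

The lemma can also be used after exponential tilting. Weight the law of each $g_j$ by $\exp\{\theta_j(a_jg_j^2+2\ell_jg_j)\}$, where $k_j=1-2a_j\theta_j>0$. The $g_j$ are then independent normal variables with variances $1/k_j$. Up to a shift, $q$ is a multiple of a quadratic variable, with variance

$$\sum_j(2a_j^2k_j^{-2}+4\ell_j^2k_j^{-3}). \tag{5}$$

So Lemma 2.2 controls the tilted densities at 0 whenever the tilted mean of $q$ is not positive.

LEMMA 2.3. *In the setting of Section 2.1, $E_0\|h\|^{-r}$ is bounded by a constant depending only on $r>0$.*

PROOF. Put $U_j=h_j^2/a_j$ and $\mu_j=EU_j$. Then $q=\sum(U_j-\mu_j)$, $\|h\|^2=\sum a_jU_j$ and $\sum a_j\mu_j\ge1/4$. Fix $\lambda\ge1$ and define

$$\theta_j=\min(8\lambda^2a_j,\lambda),\qquad M(s)=E\exp\Big(sq-\sum_j\theta_jU_j\Big),\quad 0\le s\le\lambda.$$

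This is finite because $2a_j(\lambda-\theta_j)\le1/16$. The mean of $q$ under the corresponding tilt is nonpositive at $s=0$ and nonnegative at $s=\lambda$. It therefore vanishes at some $s_*$, which minimizes the convex function $\log M$. At $s_*$ we have $k_j\le1+2\lambda$, so the variance (5) is at least $(1+2\lambda)^{-3}$. By Lemma 2.2,

$$E_0e^{-8\lambda^2\|h\|^2}\le E_0e^{-\sum\theta_jU_j}\le K\lambda^{3/2}M(s_*)\le K\lambda^{3/2}M(\lambda).$$

By (3), $\log Ee^{z(U_j-\mu_j)}\le4z^2a_j\mu_j$ when $0\le2a_jz\le1/2$. Hence the $j$th term of $\log M(\lambda)$ is at most $-4\lambda^2a_j\mu_j$ if $\theta_j<\lambda$. It equals $-\lambda\mu_j$ otherwise. Both are at most $-\lambda a_j\mu_j$, so $M(\lambda)\le e^{-\lambda/4}$. The result follows by integrating $s^{r/2-1}E_0e^{-s\|h\|^2}$ over $s>0$. □

2.4. *Limits of conditioned measures.* Let $\mathcal B$ be a separable Banach space. A *pair* $(Y,q)$ consists of an almost surely convergent series $Y=y_0+\sum g_jy_j$ in $\mathcal B$ and a quadratic variable in the same $g_j$. We write $\mathcal L(Y\mid q=0)$ for the law on $\mathcal B$ under which each continuous linear functional of $Y$ has its $P_0$-distribution. Its existence follows from the proof of part (ii) below, applied to partial sums.

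PROPOSITION 2.4. *Let $(Y_n,q_n)$ be pairs with finitely many terms, and suppose that $(Y_n)$ is tight.*

(i) *Some subsequence converges in distribution to a pair.*

(ii) *If $(Y_n,q_n)$ converges in distribution to a pair $(Y,q)$, then $\mathcal L(Y_n\mid q_n=0)\to\mathcal L(Y\mid q=0)$ weakly.*

PROOF. Choose a compact convex symmetric set $D$ with $P(Y_n\in D)\ge3/4$ for all $n$, and let $N$ be its gauge. The law of $Y_n$ is symmetric about $y_0^{(n)}$, so $y_0^{(n)}\in D$. By (G2), $EN(Y_n-y_0^{(n)})\le K$. By (G3), $\sum u_jy_j^{(n)}\in KD$ whenever $\|u\|\le1$. By (4) and Theorem 2.1, $E_0N(Y_n)\le K$. Hence the conditional laws are tight.

For (ii), fix $\lambda\in\mathcal B^*$. The measures $E(e^{i\lambda(Y_n)};q_n\in dx)$ converge weakly. By Lemma 2.2 their densities are uniformly bounded and uniformly Lipschitz near 0, so they converge at 0. Thus the conditional characteristic functionals converge.

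For (i), arrange the $a_j^{(n)}$ in decreasing order and pad with zeros, so that $a_j^{(n)}\le j^{-1/2}$. Pass to a subsequence along which $a_j^{(n)}\to a_j$ for each $j$ and $\sum_j(a_j^{(n)})^2$ converges. We may also suppose that the Gaussian vectors $(Y_n,2\sum\ell_j^{(n)}g_j,g_1,g_2,\dots)$ converge in distribution, to $(Y,\eta,g_1,g_2,\dots)$ say.

Now replace $\sum_{j>J}a_j^{(n)}(g_j^2-1)$ by an independent normal variable of the same variance. For bounded imaginary $t$ and $z$, this changes the exponent in (3) by $O(J^{-1/2})$, uniformly in $n$. Hence $(Y_n,q_n)$ converges to $(Y,q)$, where

$$q=\eta+\sum_ja_j(g_j^2-1)+\sigma\zeta,\qquad \sigma^2=2\lim_n\sum_j(a_j^{(n)})^2-2\sum_ja_j^2, \tag{6}$$

and $\zeta$ is an independent standard normal variable. Extend $(g_j)$ to an orthonormal basis of the Gaussian space generated by all these variables. Expanding $Y$ and $q$ in this basis shows that $(Y,q)$ is a pair. □

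Along this subsequence, $y_j^{(n)}\to E(g_jY)$ and $2\sum\ell_j^{(n)}y_j^{(n)}\to E(qY)$ in norm. Indeed, these vectors converge weakly and lie in $KD$.

PROPOSITION 2.5. *The law $\mathcal L(Y\mid q=0)$ is Gaussian if and only if either all $a_j$ vanish, or*

$$y_j=0\text{ whenever }a_j>0,\qquad\text{and}\qquad\sum_j\ell_jy_j=0. \tag{7}$$

*It then has mean $y_0$ and covariance $\operatorname{cov}(Y)-w\otimes w$, where $w=2\sum\ell_jy_j$.*

PROOF. In the first case $(Y,q)$ is jointly Gaussian, and in the second $Y$ and $q$ are independent. This proves sufficiency and the last assertion.

Conversely, suppose that the conditional law is Gaussian and that $I=\{j:a_j>0\}$ is not empty. Write $q=q'+\sigma\zeta$, where $q'$ collects the terms with $j\in I$ and $\zeta$ is standard normal. Fix $\lambda\in\mathcal B^*$, put $u_j=\lambda(y_j)$, and write

$$\lambda(Y-y_0)=U+\beta\zeta+\eta,\qquad U=\sum_{j\in I}u_jg_j.$$

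Here $\eta$ is normal and independent of $\zeta$ and $(g_j)_{j\in I}$, and we take $\beta=0$ if $\sigma=0$. Changing the sign of $\lambda$ if necessary, we have $\beta\ge0$. To obtain (7) we must show that $\beta=0$ and $u_j=0$ on $I$. Under $P_0$ the variable $\eta$ remains normal and independent, so $R=U+\beta\zeta$ is normal under $P_0$.

We first show that $R$ is $P_0$-almost surely constant. Tilting by $e^{-sq}$, $s>0$, makes the mean of $q$ negative. So Lemma 2.2 gives

$$E_0e^{tU}\le K'\exp\Big\{K'|t|+3t^2\sum_{j\in I}\frac{u_j^2}{1+2sa_j}\Big\},$$

with $K'$ independent of $t$. Since $s$ is arbitrary, $\log E_0e^{tU}\le o(t^2)$ as $t\to\infty$.

If $\sigma>0$, conditioning sets $\zeta=-q'/\sigma$ and weights the law of $(g_j)_{j\in I}$ by a multiple of $\exp\{-q'^2/(2\sigma^2)\}$. Hence $E_0e^{t\zeta}\le K'Ee^{-tq'/\sigma}$. The measure $\omega$ associated with $q'$ has no atom at 0, so (3) gives $\log E_0e^{t\zeta}\le o(t^2)$ as $t\to+\infty$. By the Cauchy–Schwarz inequality the same bound holds for $R$. Being normal, $R$ must be constant.

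Next fix $k\in I$. The reflection $h_k\mapsto-h_k$ leaves $q$ unchanged and multiplies the Gaussian density by $\exp(-2\ell_kh_k/a_k^2)$. It therefore maps the $P_0$-law of $(h_k,R-u_kg_k)$ to an equivalent law. As $R$ is constant, $u_kh_k=0$ almost surely under $P_0$. On the other hand,

$$E(h_k^2e^{zq})=\Phi_0(z)\{a_k^2(1-2a_kz)^{-1}+\ell_k^2(1-2a_kz)^{-2}\}.$$

The factor $(1-2a_kz)^{-1}$ represents convolution with an exponential law. So, for small $\varepsilon>0$,

$$f_0(0)E_0h_k^2\ge a_k^2\int_0^\varepsilon e^{-s}f_0(-2a_ks)\,ds>0.$$

Thus $u_k=0$. Finally, if $\sigma>0$, then $R=-\beta q'/\sigma$, which is constant only if $\beta=0$. □

## 3. Normal approximation and the Bingham distribution.

3.1. *A bound in every norm.* For a seminorm $N$, let $d_N(X,Z)$ be the infimum of $EN(X-Z)$ over all couplings. Equivalently, it is the supremum of $|E\phi(X)-E\phi(Z)|$ over functions $\phi$ that are 1-Lipschitz for $N$.

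THEOREM 3.1. *For every $p\ge2$, every Fisher–Bingham vector $X$ with calibrated normal vector $Z$, and every seminorm $N$,*

$$d_N(X,Z)\le K\,\frac{EN(CZ)}{v^{1/2}}. \tag{8}$$

*In the Bingham case the right side is at most $Kc_1(\operatorname{tr}C^2)^{-1/2}EN(Z)$. For every value of the parameters, the norm $N(x)=\|C^{-1/2}x\|$ attains (8) up to an absolute constant.*

PROOF. Since $CZ/v^{1/2}=C^{1/2}h$, we may work in the coordinates $g$. We must show that $|E_0\phi-E\phi|\le KEN(h)$ for every seminorm $N$ and every 1-Lipschitz $\phi$. By mollification we may take $\phi$ smooth with bounded derivatives.

Let $P_s$ be the Ornstein–Uhlenbeck semigroup and put $F=-\int_0^\infty(P_s\phi-E\phi)\,ds$. Then $\Delta F-g^T\nabla F=\phi-E\phi$. Differentiation and one Gaussian integration by parts give

$$|u^T\nabla F|\le N(u),\qquad |u^T(\nabla^2F)u|\le N(u)\|u\|\int_0^\infty\frac{e^{-2s}\,ds}{(1-e^{-2s})^{1/2}}=N(u)\|u\|.$$

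The set $\{q=0\}$ is an ellipsoid on which $h\ne0$. Near it define

$$V=\nabla F-h\,(h^T\nabla F)/\|h\|^2.$$

As $V^T\nabla q=0$, integration by parts gives $E\{\chi(q)(\operatorname{div}V-g^TV)\}=0$ for every smooth $\chi$ supported near 0. Hence $E_0(\operatorname{div}V-g^TV)=0$. On the ellipsoid, $g^Th-\operatorname{tr}A=-\ell^Tg$. Expanding the divergence, we obtain

$$E_0\phi-E\phi=E_0\left[\frac{h^T(\nabla^2F)h+(Ah)^T\nabla F}{\|h\|^2}+\Big(\ell^Tg-\frac{2h^TAh}{\|h\|^2}\Big)\frac{h^T\nabla F}{\|h\|^2}\right].$$

Therefore

$$|E_0\phi-E\phi|\le E_0\left[\frac{N(h)}{\|h\|}+\frac{N(Ah)+(|\ell^Tg|+2)N(h)}{\|h\|^2}\right].$$

Apply the Cauchy–Schwarz inequality, Lemma 2.3, (4) and Theorem 2.1. The right side is then at most

$$K\{N(\ell)+EN(Ag)+N(A\ell)+EN(A^2g)\}.$$

By (G3) and (G1), the last two terms are at most $KEN(Ag)$. Jensen's inequality gives $N(\ell)\le EN(h)$, and so $EN(Ag)\le2EN(h)$. This proves (8). The Bingham bound follows from (G1).

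For the last assertion, the right side of (8) is $KE\|h\|$, and $E\|h\|^2\le1/2$. By Lemma 2.2 there is an absolute $\varepsilon>0$ with $P(q\ge\varepsilon)\ge\varepsilon$. If $q(g')=0$, then

$$|q(g)|\le2\|h(g)\|\,\|g-g'\|+\|g-g'\|^2.$$

By Markov's inequality, every coupling therefore has $\|g-g'\|\ge1/K$ with probability at least $\varepsilon/2$. □

3.2. *The limit theorem.* Let $X_p$ be a sequence of Fisher–Bingham vectors. We often omit the index $p$ from their parameters. Let $T_p:\mathbb R^p\to\mathcal B$ be affine maps with linear parts $L_p$. Then $(T_pZ_p,q_p)$ is a pair, with $y_0=T_pm$ and $y_j=c_j^{1/2}L_p\gamma_j$. Define

$$Z_p^\circ\sim N_p\big(m,\;C-4Cmm^TC/v\big),\qquad \delta_p=\max_j\frac{c_j^{3/2}\|L_p\gamma_j\|}{v^{1/2}}+\frac{c_1\|L_pCm\|}{v}.$$

THEOREM 3.2. *Suppose that $\sup_p\tau_p<\infty$, as is true of every sequence of Bingham distributions.*

(i) *The sequence $(T_pX_p)$ is tight if and only if $(T_pZ_p)$ is tight.*

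(ii) *In that case every subsequence has a further subsequence along which $(T_pZ_p,q_p)$ converges to a pair $(Y,q)$. Along it, $T_pX_p$ converges to $\mathcal L(Y\mid q=0)$.*

(iii) *$T_pX_p$ converges to a Gaussian measure $\mu$ if and only if $T_pZ_p^\circ$ converges to $\mu$ and $\delta_p\to0$.*

PROOF. Proposition 2.4 gives (ii) and the "if" part of (i). For the converse, let $\xi,\xi'$ be independent with law $P_0$. Below, $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are positive constants depending only on $\tau^*=\sup\tau_p$.

We claim that $\operatorname{var}(u^T\xi)\ge\varepsilon_1$ for all unit vectors $u$. Otherwise there are parameters with $\tau\le\tau^*$, and unit vectors $u_n$, for which this variance tends to 0. Apply Proposition 2.4 with $Y_n=u_n^Tg$. The limiting conditional law is a point mass, and so is Gaussian. By Proposition 2.5 its variance is $1-w^2$, where $w=\lim2u_n^T\ell^{(n)}$. But $4\|\ell\|^2=2\tau/(1+2\tau)$, so $w^2<1$. This contradiction proves the claim.

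Let $N$ be a seminorm on $\mathbb R^p$, and put $S=N(\xi-\xi')$ and $\beta=\max_{\|u\|=1}N(u)$. There is a unit vector $u$ with $N(x)\ge\beta|u^Tx|$ for all $x$. The claim, with the fourth moment bound from (4), gives $ES\ge\varepsilon_2\beta$. We also have $\|E\xi\|\le K$ and $EN(h)\le\beta$. So Theorem 3.1 gives

$$EN(g)\le EN(\xi)+K\beta\le ES+N(E\xi)+K\beta\le(1+K/\varepsilon_2)ES.$$

By Theorem 2.1, $ES^2\le K\{EN(g)\}^2$. The Paley–Zygmund inequality now yields

$$P\{S\ge\varepsilon_3EN(g)\}\ge\varepsilon_3. \tag{9}$$

Suppose that $(T_pX_p)$ is tight. Choose a compact convex symmetric $D$ with $P(T_pX_p\in D)>1-\varepsilon_3/2$ for all $p$. Let $N(u)$ be the gauge of $D$ evaluated at $L_pC^{1/2}u$. This is finite, because a subset of the sphere with positive measure lies in no affine hyperplane. Since $P(S\le2)>1-\varepsilon_3$, (9) gives $EN(g)\le2/\varepsilon_3$. Thus $T_pZ_p-T_pm$ is tight. By Theorem 2.1, $EN(\xi)$ is bounded as well, so the points $T_pm$ lie in a fixed multiple of $D$. This proves (i).

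For (iii), the covariance of $Z_p^\circ$ lies between $C/(1+2\tau)$ and $C$. By (G1) and (G2), $(T_pZ_p^\circ)$ is tight if and only if $(T_pZ_p)$ is. So either side of the equivalence implies that all three sequences are tight. Now

$$\delta_p=\max_ja_j\|y_j\|+a_1\Big\|\sum_j\ell_jy_j\Big\|.$$

Take a subsequence as in the proof of Proposition 2.4(i). Since $a_j\le j^{-1/2}$ and the $y_j$ are bounded, $\delta_p$ converges to the same expression for the limiting pair. That expression vanishes exactly in the two cases of Proposition 2.5. In those cases the Gaussian law described there is the limit of both $T_pX_p$ and $T_pZ_p^\circ$. □

3.3. *Bingham paths.* Taking $T_p=Q_p$ gives the result announced in Section 1.

COROLLARY 3.3. *Let $X_p$ be any sequence of Bingham vectors. Then $Q_pX_p$ converges to a Gaussian measure $\mu$ if and only if $Q_pZ_p$ converges to $\mu$ and (1) holds. The laws on $\mathcal C$ that occur as limits of Bingham paths are exactly*

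$$\mathcal L\Big(G+\sum_jg_jy_j\;\Big|\;\sum_ja_j(g_j^2-1)+\sigma\zeta=0\Big). \tag{10}$$

*Here $G$ is a centered Gaussian path, independent of the independent standard normal variables $\zeta,g_1,g_2,\dots$. The series $\sum g_jy_j$ converges almost surely in $\mathcal C$, $a_j\ge0$ and $2\sum a_j^2+\sigma^2=1$. In particular, every centered Gaussian measure on $\mathcal C$ occurs.*

PROOF. The criterion is Theorem 3.2(iii) with $m=0$. Every limit has the form (10), because $\eta=0$ in (6).

For the converse, it is enough to realize the pair in (10) as the limit of some sequence $(Q_pZ_p,q_p)$. By a diagonal argument, the realizable laws form a weakly closed set. Expanding $G$ in a Gaussian series and approximating, we may therefore assume that $G=0$, that $\sigma>0$, and that there are only $n$ terms, with each $y_j$ Lipschitz.

Let $d_j\in\mathbb R^p$ be the vector of increments of $y_j$ on the grid, so that $\|d_j\|=O(p^{-1/2})$. Let $e_k$ have entries $2^{-1/2}$ and $-2^{-1/2}$ in positions $2k-1$ and $2k$, and zeros elsewhere. Put $M=\lfloor p^{1/2}\rfloor$ and $\varepsilon=(2/M)^{1/2}/\sigma$. For large $p$ define

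$$Z'=\sum_{j\le n}g_j\{d_j+(\varepsilon a_j)^{1/2}e_j\}+M^{-1/2}\sum_{k=n+1}^{n+M}g_ke_k+p^{-2}g',$$

where $g'$ is an independent standard normal vector. Since $\|Q_p\sum\beta_ke_k\|_\infty\le\max|\beta_k|$, we have $Q_pZ'\to\sum g_jy_j$ in probability. Also

$$\|Z'\|^2=\varepsilon\sum_{j\le n}a_jg_j^2+M^{-1}\sum_{k=n+1}^{n+M}g_k^2+O(p^{-1/2}),$$

with the error measured in $L^2$. As $\varepsilon$ has order $p^{-1/4}$, the standardized version of $\|Z'\|^2$ converges, jointly with the path, to the required $q$. Finally $E\|Z'\|^2\to1$, so we may take $Z_p=Z'/(E\|Z'\|^2)^{1/2}$. □

We now return to the parameterization of [10]. Let $X_p$ have density proportional to $\exp(-px^T\Sigma_p^{-1}x/2)$, where $\Sigma_p$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_p>0$. Let $V_p\sim N_p(0,\Sigma_p/p)$ and

$$\epsilon_p=\frac{\lambda_1}{(\operatorname{tr}\Sigma_p^2)^{1/2}}+\frac{\lambda_1|\operatorname{tr}\Sigma_p-p|}{\operatorname{tr}\Sigma_p^2}.$$

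Identify $\mathbb R^p$ isometrically with the step functions on the grid, and regard $\Sigma_p$ as an operator on $L^2([0,1])$ that vanishes on their orthogonal complement. For a bounded nonnegative operator $\Sigma$, let $\mu_{0,\Sigma}$ be the centered Gaussian measure on $\mathcal C$ with covariance $\langle1_{[0,s]},\Sigma1_{[0,t]}\rangle$.

COROLLARY 3.4. (i) *If $\epsilon_p\le1/4$, then $d_N(X_p,V_p)\le K\epsilon_pEN(V_p)$ for every seminorm $N$.*

(ii) *If $\Sigma_p\to\Sigma$ in the weak operator topology and $\operatorname{tr}\Sigma_p/p\to1$, then $Q_pX_p$ converges to $\mu_{0,\Sigma}$.*

(iii) *Let $\Sigma$ be bounded and positive with bounded inverse. Let $\Sigma_p$ be its compression to the step functions, and suppose that $\operatorname{tr}\Sigma_p=p+O(p^{1/2})$. Then the supremum norm Wasserstein distance between $Q_pX_p$ and $\mu_{0,\Sigma}$ has exact order $(p^{-1}\log p)^{1/2}$.*

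PROOF. Calibration gives $pc_j=\lambda_j/(1+\theta\lambda_j)$ for some $\theta>-1/\lambda_1$, with

$$\operatorname{tr}\Sigma_p-p=\theta\sum_j\lambda_j^2/(1+\theta\lambda_j).$$

Hence $|\theta|\lambda_1/(1+|\theta|\lambda_1)\le\epsilon_p$, and so $|pc_j/\lambda_j-1|\le K\epsilon_p$. Couple $Z_p$ and $V_p$ through the same $g$. Then (G1) gives $EN(Z_p-V_p)\le K\epsilon_pEN(V_p)$, and Theorem 3.1 completes the proof of (i).

In (ii), $\lambda_1$ is bounded by the uniform boundedness principle. Also $\operatorname{tr}\Sigma_p^2\ge(\operatorname{tr}\Sigma_p)^2/p$, so $\epsilon_p\to0$. The covariance of $Q_pV_p$ is $\langle1_{[0,s]},\Sigma_p1_{[0,t]}\rangle$. It converges, and is dominated by $\lambda_1$ times the Wiener covariance. Thus $Q_pV_p$ converges to $\mu_{0,\Sigma}$ with $E\|Q_pV_p\|_\infty$ bounded, and (i) applies.

In (iii), $\epsilon_p=O(p^{-1/2})$. Let $Y\sim\mu_{0,\Sigma}$ and let $J_p$ denote linear interpolation on the grid. Then $Q_pV_p$ has the law of $J_pY$. By (G1), $E\|Y-J_pY\|_\infty$ has the same order as for the Wiener process. There it is $p^{-1/2}$ times the expected maximum of $p$ independent Brownian bridge norms, which gives the order $(p^{-1}\log p)^{1/2}$. Together with (i) this proves the upper bound. For the lower bound, the function $y\mapsto\|y-J_py\|_\infty$ is 2-Lipschitz and vanishes at $Q_pX_p$. □

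The hypotheses of [10] imply strong convergence of $\Sigma_p$, so part (ii) contains Proposition 3.5 of that paper. It also allows limits singular to Wiener measure. Part (iii) applies whenever $I-\Sigma$ is Hilbert–Schmidt with eigenvalues below 1. By Shepp's theorem [15], this includes every centered Gaussian measure equivalent to Wiener measure.

## 4. Other distributions.

4.1. *The remaining Fisher–Bingham case.* Every sequence of parameters has a subsequence on which $\tau_p$ is bounded or tends to infinity. It remains to treat $\tau_p\to\infty$. Then $\operatorname{tr}A^2\to0$ and $\|\ell\|\to1/2$, and the ellipsoid $\{q=0\}$ is locally close to a paraboloid. Put

$$e=\ell/\|\ell\|,\qquad \Pi=I_p-ee^T,\qquad \alpha=e^TAe,\qquad A'=\Pi A\Pi,\qquad s^2=\operatorname{tr}A'^2,$$

$$\Lambda=(\|\ell\|^2+\alpha^2)^{1/2},\qquad w_0=(\Lambda-\|\ell\|)/\alpha,\qquad \chi=e^TA\Pi g.$$

Define a quadratic variable, a Gaussian vector and a point of $\mathcal B$ by

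$$q_p'=\frac{g^TA'g-\operatorname{tr}A'}{\sqrt2\,s},\qquad G_p=T_p\big(m+C^{1/2}\{\Pi g+w_0(1-\chi/\Lambda)e\}\big),\qquad z_p=-\frac{s\,L_pC^{1/2}e}{\sqrt2\,\Lambda}.$$

THEOREM 4.1. *Suppose that $\tau_p\to\infty$.*

(i) *The sequence $(T_pX_p)$ is tight if and only if $(G_p)$ is tight and $(z_p)$ is relatively compact.*

(ii) *In that case every subsequence has a further subsequence along which $(G_p,q_p')$ converges to a pair $(Y,q)$ and $z_p\to z$. Along it, $T_pX_p$ converges to $Y+qz$.*

(iii) *$T_pX_p$ converges to a Gaussian measure $\mu$ if and only if $\|z_p\|\,\|A'\|_{\rm op}/s\to0$ and $G_p+\zeta z_p$ converges to $\mu$, where $\zeta$ is an independent standard normal variable.*

PROOF. Write $g=\Pi g+(w_0+\delta)e$. The equation $q=0$ becomes

$$\alpha\delta^2+2(\Lambda+\chi)\delta+2w_0\chi+\sqrt2\,sq_p'=0.$$

First let $\Pi g$ have its Gaussian law. We have $\Lambda\to1/2$ and $w_0=O(\alpha)$. Since $A$ is positive definite, $E\chi^2\le\alpha s$. So, with probability tending to 1, the equation has a small root $\delta=O_P(\alpha^{3/2}s^{1/2}+s)$. For this root $\alpha\delta^2$ and $\chi\delta$ are $o_P(s)$. Hence

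$$\delta=-\frac{w_0\chi}{\Lambda}-\frac{s}{\sqrt2\,\Lambda}\{q_p'+o_P(1)\}.$$

Under $P_0$, the part of the ellipsoid given by this root has density

$$\frac{\varphi(w_0+\delta)}{2f_0(0)\,|\Lambda+\chi+\alpha\delta|}$$

with respect to the Gaussian law of $\Pi g$, where $\varphi$ is the standard normal density. As $q_p$ is asymptotically standard normal, Lemma 2.2 gives $f_0(0)\to\varphi(0)$. The displayed density therefore tends to 1 in probability. It follows that $T_pX_p$ is within $o(1)$ in total variation of

$$G_p+z_p\{q_p'+o_P(1)\}. \tag{11}$$

Suppose that (11) is tight. Replacing $g$ by $-g$ and averaging shows that $EG_p+z_p\{q_p'+o_P(1)\}$ is tight. Take the difference of two independent copies. By Lemma 2.2, two independent copies of $q_p'$ differ by at least $1/K$ with probability at least $1/K$. So $(z_p)$ is relatively compact, and then $(G_p)$ is tight. The converse is immediate, and (ii) follows from Proposition 2.4(i).

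If $\|A'\|_{\rm op}/s\to0$ along the subsequence, then by (6) $q$ is standard normal and independent of $Y$. Otherwise $q$ has an infinite exponential moment, and $Y+qz$ is Gaussian only if $z=0$. Moreover, $G_p+\zeta z_p$ is tight exactly under the conditions in (i). This proves (iii). □

Theorems 3.2 and 4.1 together cover all Fisher–Bingham sequences. In particular, they cover von Mises–Fisher distributions of arbitrary concentration.

4.2. *Watson distribution.* Condition (1) can fail in this simplest case. Take the density proportional to $\exp\{p\kappa_p(\gamma_p^Tx)^2\}$, with $\|\gamma_p\|=1$ and $\kappa_p=1/2+\beta p^{-1/2}$. The coordinate $t=\gamma_p^TX_p$ has density proportional to $(1-t^2)^{(p-3)/2}e^{p\kappa_pt^2}$. So $p^{1/4}t$ converges to a variable $\xi$ with density proportional to $\exp(\beta x^2-x^4/4)$.

The direction of the remaining part of $X_p$ is uniform in $\gamma_p^\perp$ and independent of $t$. If $p^{-1/4}Q_p\gamma_p\to y\ne0$ in $\mathcal C$, then $Q_pX_p$ converges to the non-Gaussian process $W+\xi y$, where $W$ is an independent Wiener process.

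4.3. *Complex and matrix Bingham distributions.* The complex Bingham and complex Watson distributions of planar shape analysis are real Bingham distributions on $S^{2p-1}(1)$. Theorems 3.1 and 3.2 apply to them as stated, for example with $T_p$ the complex partial sum map.

Dryden ([10], Section 6) also asked about continuous limits on Stiefel and Grassmann manifolds. Here we have a sufficient condition. Fix $k$, and let $X_p$ have density proportional to $\exp\operatorname{tr}(x^THx)$ on $\{x\in\mathbb R^{p\times k}:x^Tx=I_k\}$. Calibrate $C$ as in Section 2.1 with $b=0$, and let $Z_p$ have independent $N_p(0,C)$ columns.

PROPOSITION 4.2. *Let $T_p:\mathbb R^{p\times k}\to\mathcal B$ be affine. If $c_1^2/\operatorname{tr}C^2\to0$ and $T_pZ_p$ converges to $\mu$, then $T_pX_p$ converges to $\mu$.*

PROOF. The matrix $X_p$ is $Z_p=C^{1/2}g$ conditioned on the vanishing of $R=(Z_p^TZ_p-I_k)/v^{1/2}$. Let $\Theta=O\operatorname{diag}(\theta_l)O^T$ with $O$ orthogonal, and let $t_l$ be the columns of $tO$. Then

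$$E\exp\{\operatorname{tr}(t^Tg)+i\operatorname{tr}(\Theta R)\}=\prod_{l=1}^k\Phi_{t_l}(i\theta_l).$$

By (3), the concavity of the logarithm and $\sum a_j^2=1/2$, the modulus of this product is at most

$$e^{\|t\|^2/2}\,(1+4a_1^2\operatorname{tr}\Theta^2)^{-1/(8a_1^2)}.$$

The second factor is increasing in $a_1$, and is integrable in $\Theta$ once $a_1$ is small. As $a_1\to0$, the ratio of the product to $\exp[\{\operatorname{tr}(t^Tt)-\operatorname{tr}\Theta^2\}/2]$ tends to 1, uniformly for bounded $t$.

Fourier inversion at $R=0$ now gives the analog of (4) for large $p$. Hence $(T_pX_p)$ is tight, as in Proposition 2.4. The same inversion shows that the characteristic functionals of $T_pX_p$ and $T_pZ_p$ have the same limit. □

**5. Discussion.** Highly concentrated shape data lie outside the hypotheses of [10], since $\lambda_1$ is then of order $p$. The cortical surfaces analyzed there, with $c_1$ estimated as 0.99885, are an example. The Bingham law is then far from normal along $\gamma_1$. However, if $N(\gamma_1)=0$, Theorem 3.1 and (G1) give

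$$d_N(X,Z)\le K(c_2/c_1)\,EN(Z).$$

So a normal approximation is valid for all the principal components about the mode simultaneously, provided that $c_2/c_1$ is small.

The first-order saddlepoint approximation [11] to the Fisher–Bingham normalizing constant replaces $f_0(0)$ by $(2\pi)^{-1/2}$. Lemma 2.2 shows that it is correct to within an absolute factor, for all dimensions and parameters.

The compactness argument behind our limiting pairs is familiar from the study of the second Wiener chaos [14]. We have used compactness for some constants too, and have not computed numerical values for them. For Stiefel manifolds with $k\ge2$, a classification without the hypothesis of Proposition 4.2 remains open.
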